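\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{figure}{section}

\title{Gioan's Theorem follows from comparing\\
the orders of crossings along edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{good drawing} of $K_n$ in the sphere, any two edges share at most
one point, and each crossing belongs to just two edges. By Gioan's Theorem,
the rotations at the vertices determine such a drawing up to Reidemeister
moves. We give a short, self-contained proof. One parity argument on a
3-cycle shows that any disagreement between two drawings about the order of
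crossings along an edge comes from three pairwise crossing edges. The same
fact then shows that these three edges bound a triangle containing no vertex,
and finds the triangle at which to move next.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the following theorem, which Gioan
announced in 2005~\cite{gioan05}.

\begin{theorem}[Gioan's Theorem]\label{th:gioan}
If two good drawings $D_1$ and $D_2$ of $K_n$ in the sphere have the same
rotation scheme, then some sequence of Reidemeister moves turns $D_1$
into $D_2$.
\end{theorem}

A Reidemeister move passes an edge over the crossing of two others, as in
Figure~\ref{fg:move}; the precise definition is in Section~\ref{sec:gioan}.
As usual, we identify drawings that differ by an orientation-preserving
homeomorphism of the sphere that respects the labels.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[thick]
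\draw (-1,-1)--(1,1) node[right]{$f$};
\draw (1,-1)--(-1,1) node[left]{$g$};
\draw plot[smooth] coordinates {(-1.4,0) (-0.6,-0.55) (0.6,-0.55) (1.4,0)};
\node[left] at (-1.4,0) {$e$};
\draw[<->] (2.1,0)--(3.1,0);
\begin{scope}[xshift=5.4cm]
\draw (-1,-1)--(1,1) node[right]{$f$};
\draw (1,-1)--(-1,1) node[left]{$g$};
\draw plot[smooth] coordinates {(-1.4,0) (-0.6,0.55) (0.6,0.55) (1.4,0)};
\node[left] at (-1.4,0) {$e$};
\end{scope}
\end{tikzpicture}
\caption{A Reidemeister move.}\label{fg:move}
\end{figure}

All our drawings are \emph{good}. This means that each edge is a simple arc
containing no vertex other than its ends, and that:
\begin{itemize}
\item adjacent edges meet only at their common end;
\item non-adjacent edges are disjoint or meet in one point, where they
cross; and
\item no crossing lies on three edges.
\end{itemize}
The \emph{rotation scheme} lists, for each vertex, the clockwise cyclic order
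of the edges leaving it.

The first complete proof of Theorem~\ref{th:gioan} was published by Arroyo,
McQuillan, Richter, and Salazar~\cite{amrs}, and Gioan's own appeared
in~\cite{gioan22}. Both add the vertices one at a time. In~\cite{amrs}, an
edge is swept across the digons that it forms with a copy of its intended
route. A separate study of a 6-cycle with nine crossings shows that the
triangles met along the way contain no vertex.

The shortest earlier proof that we know of is Schaefer's~\cite{schaefer};
Salazar's recent account~\cite{salazar} also singles it out for its brevity.
In outline, it aligns the two drawings on a spanning star and then reroutes
the remaining edges along detours towards their intended routes. (This
outline is from memory and from the description in~\cite{multipartite}.)
Aichholzer et al.~\cite{multipartite} adapted the methods of both
\cite{amrs} and~\cite{schaefer} to complete multipartite graphs.

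In the present proof the two drawings are never superimposed, so there are no
intended routes, digons, or homotopy classes to control. Nor is there any
inspection of the drawings of $K_5$ or $K_6$. We only compare the orders in
which edges are crossed. The main ingredient is Lemma~\ref{lm:swap}: if $f$
and $g$ cross $e$ in different orders in the two drawings, then $f$ crosses
$g$, and the order also differs along $f$ and along $g$. It is proved by
reaching one crossing along each of its two edges and asking on which side of
a 3-cycle we have arrived. Apart from the Jordan--Sch\"onflies Theorem, the
only result we quote is that rotations determine an embedding of a connected
graph. Unlike \cite{schaefer} and~\cite{multipartite}, we obtain no
polynomial bound on the number of moves.

What we offer as new is the argument for Lemma~\ref{lm:swap} and the way the
theorem is deduced from it. The other ingredients have precedents. That two
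\emph{adjacent} edges cross a third in a determined order is known
from~\cite{gioan05,kyncl11}; see~\cite[Prop.~4]{kyncl20}. The conclusion of
Lemma~\ref{lm:empty} is essentially that of \cite[Lemma~3.2]{gioan05} and of
the central lemma of~\cite{amrs}, with a different proof. Clearing a triangle
before moving at it, as in Lemma~\ref{lm:lift}, is also done in~\cite{amrs}.
The minimal choice in Claim~\ref{cl:face} is the classical device behind the
sweeping lemma for pseudolines~\cite{fw,sh}. Facts (F1)--(F3) and
Lemma~\ref{lm:orders} are standard; we include proofs, those of (F2), (F3),
and Lemma~\ref{lm:orders} following~\cite{amrs}.

\section{Proof of Gioan's Theorem}\label{sec:gioan}

We begin with the definition of a move. Suppose the edges $e,f,g$ cross
pairwise. The part of $e$ between its crossings with $f$ and $g$ is the
\emph{$e$-segment}, and likewise for $f$ and $g$. The three segments form a
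simple closed curve. A closed disc $T$ bounded by this curve is a
\emph{triangle} if it contains no end of $e$, $f$, or $g$. Two properties
follow from goodness.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The edges $e,f,g$ meet $T$ only in their segments, since their
remaining parts end outside $T$ and cannot return to its boundary. Thus $T$
fills just one of the four angles at each corner, and the $e$- and
$g$-segments leave $f$ on the same side of $f$.
\item\label{T2} If $T$ contains no vertex, then any other edge that meets $T$
crosses exactly two of the segments, since it crosses the boundary an even
number of times and each segment at most once.
\end{enumerate}

A triangle $T$ that contains no vertex and meets no other edge is a
\emph{triangular face}. A \emph{Reidemeister move} at $T$ redraws one of
$e,f,g$, in a small neighbourhood of $T$, so that it passes on the other side
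of the opposite corner. On each of $e,f,g$, the crossings with the other two
change places. All other orders of crossings, the rotation scheme, and
goodness are preserved.

For a drawing $D$ of a graph and a spanning subgraph $G$, let $D[G]$ be the
drawing of $G$ contained in $D$. It retains all the vertices of $D$.

\begin{lemma}\label{lm:lift}
Every sequence of Reidemeister moves on $D[G]$ is induced by a sequence of
Reidemeister moves on $D$.
\end{lemma}

\begin{proof}
By restoring the missing edges one at a time, we may assume that $G$ lacks
only one edge $h$. It is enough to consider a single move, at a triangular
face $T$ of $D[G]$. If $h$ meets $T$, then by \ref{T2} it cuts off a corner
of $T$. The piece cut off is a triangular face of $D$, and a move there takes
$h$ off $T$ without changing $D[G]$. Once $h$ misses $T$, the move at $T$ can
be made in $D$.
\end{proof}

We need three facts about a good drawing of $K_n$.
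\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $K_4$ has at most one crossing.
\item\label{F2} For an oriented 3-cycle $C$ and a vertex $z$ not in $C$, the
rotation scheme determines whether $z$ is to the left or to the right of $C$.
\item\label{F3} The rotation scheme determines which pairs of edges cross, and
the direction of each crossing.
\end{enumerate}

For \ref{F1}, suppose $ac$ crosses $bd$ at $x$. The parts $xa$ and $xb$ of
these edges form a simple closed curve with $ab$. The parts $xc$ and $xd$
leave $x$ on the same side of this curve and do not meet it again, so $c$ and
$d$ are on the same side. The edge $cd$ could cross the curve only in $ab$,
and only once, so it does not cross $ab$. Similarly, $ad$ does not cross $bc$.

For \ref{F2} and \ref{F3}, let $C=abc$. The edge $az$ crosses $bc$ exactly
when it leaves $a$ on the side of $C$ not containing $z$. The analogous
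statements hold for $bz$ and $cz$, and by \ref{F1} at most one of these three
crossings occurs. So $z$ is on the side chosen by the majority of $az,bz,cz$
as they leave $C$, and the rotations at $a,b,c$ tell us which side that is.
We then also know whether $az$ crosses $bc$, and in which direction.

\bigskip
From now on, $D_1$ and $D_2$ are good drawings of $K_n$ with the same rotation
scheme. By \ref{F3}, they have the same crossing pairs. Two edges that cross
an edge $e$ are \emph{swapped on $e$} if, starting from a fixed end of $e$, we
meet them in opposite orders in $D_1$ and $D_2$. As for any two linear orders,
\begin{enumerate}[label=(S)]
\item\label{S} if $f$ and $g$ are swapped on $e$, and $h$ crosses $e$ between
them in $D_1$, then $h$ is swapped on $e$ with $f$ or with $g$.
\end{enumerate}

\begin{lemma}\label{lm:orders}
If no two edges are swapped on any edge, then $D_1$ and $D_2$ are the same
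drawing.
\end{lemma}

\begin{proof}
Turn each crossing into a vertex of degree 4. As nothing is swapped, $D_1$ and
$D_2$ become embeddings of the same connected graph. Their rotations agree at
the old vertices by hypothesis and at the new ones by \ref{F3}. Two embeddings
of a connected graph in the sphere with the same rotations differ by an
orientation-preserving homeomorphism~\cite[Thm.~3.2.4]{mt}.
\end{proof}

A set of three pairwise crossing edges is an \emph{inverted triple} if each
two of them are swapped on the third. The next lemma is the heart of the
proof.

\begin{lemma}\label{lm:swap}
If $f$ and $g$ are swapped on $e$, then $\{e,f,g\}$ is an inverted triple. In
particular, adjacent edges are never swapped.
\end{lemma}

\begin{proof}
Write $e=uv$ and $f=ab$. Let $C$ be the 3-cycle $uab$, with a fixed
orientation, and let $q$ be the crossing of $e$ and $g$. We walk to $q$ in two
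ways.

First walk along $e$ from $v$. By \ref{F2}, we start on the same side of $C$
in both drawings. The only edge of $C$ that $e$ crosses is $f$, and we cross
it before $q$ in exactly one of the drawings. So $q$ is on different sides of
$C$ in $D_1$ and $D_2$.

The edge $g$ is not in $C$, as it differs from $f$ and crosses $e$. So it has
an end outside $C$; walk along $g$ from that end to $q$. Again we start on the
same side of $C$ in both drawings. We finish on different sides, so some edge
of $C$ is crossed before $q$ in just one of the drawings. That is,
\begin{equation}\tag{$*$}\label{eq:star}
\text{one of $ab$, $ua$, $ub$ crosses $g$ and is swapped with $e$ on $g$.}
\end{equation}

Suppose $f$ and $g$ are adjacent, say $g=ac$. Neither $ab$ nor $ua$ crosses
$g$, so \eqref{eq:star} shows that $ub$ crosses $ac$. Interchanging $f$ and
$g$ shows that $uc$ crosses $ab$. These are two crossings in the $K_4$ on
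$u,a,b,c$, contrary to \ref{F1}. Hence adjacent edges are never swapped, on
any edge.

Now $ua$ and $ub$ are adjacent to $e$, so the edge in \eqref{eq:star} must be
$ab=f$. Thus $f$ crosses $g$, and $e$ and $f$ are swapped on $g$. By symmetry,
$e$ and $g$ are swapped on $f$.
\end{proof}

\begin{lemma}\label{lm:empty}
In $D_1$, the segments of every inverted triple $\{e,f,g\}$ bound a triangle
that contains no vertex.
\end{lemma}

\begin{proof}
An edge joining an end of $e$ to an end of $g$ crosses neither $e$ nor $g$.
It is also swapped with neither, by Lemma~\ref{lm:swap}, so by \ref{S} it does
not cross the $f$-segment. It therefore misses all three segments. The same
holds for the other two pairs from $e,f,g$. These edges connect the six ends
of $e,f,g$, so all six lie on one side of the closed curve formed by the
segments. The other side is a triangle $T$.

Suppose $T$ contains a vertex $z$, and let $h$ be the edge from $z$ to an end
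of $e$. This edge leaves $T$ and does not cross $e$, so we may assume it first
leaves through the $f$-segment. Since $h$ is not swapped with the adjacent
edge $e$, \ref{S} shows that $h$ and $g$ are swapped on $f$. Thus $\{f,g,h\}$
is an inverted triple, and by the first paragraph it bounds a triangle $T'$.
See Figure~\ref{fg:empty}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[thick]
\draw (-0.6,-0.72)--(1.9,2.28) node[right]{$e$};
\draw (4.1,-1.32)--(1.1,2.28) node[left]{$g$};
\draw (-0.8,0)--(4.6,0) node[right]{$f$};
\draw[->,rounded corners=8pt] (1.5,0.45)--(1.5,-0.8)--(4.6,-0.8)
  node[right]{$h$};
\fill (1.5,0.45) circle (2pt) node[left]{$z$};
\node at (1.5,1.1) {$T$};
\node at (2.4,-0.4) {$T'$};
\end{tikzpicture}
\caption{A vertex in $T$ would put $f$ between $e$ and $h$ on $g$.}
\label{fg:empty}
\end{figure}

Orient $f$ so that $T$ is on its left. By \ref{T1}, the $g$-segment of $T$
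leaves $f$ to the left. The part of $h$ from $z$ to $f$ runs inside $T$ and so
does not cross $g$. Hence the $h$-segment of $T'$ leaves $f$ to the right, and
by \ref{T1} so does the $g$-segment of $T'$.

It follows that, along $g$, the crossing with $f$ lies between the crossings
with $e$ and $h$. But $f$ is swapped on $g$ with both $e$ and $h$. So the
adjacent edges $e$ and $h$ are swapped on $g$, contradicting
Lemma~\ref{lm:swap}.
\end{proof}

It remains to remove the inverted triples.

\begin{proof}[Proof of Theorem~\ref{th:gioan}]
Moves preserve the rotation scheme, so the lemmas continue to apply as we
change $D_1$; we keep the name $D_1$ for the current drawing. We show, by
induction on the number of edges of a spanning subgraph $G$ of $K_n$, that
moves on $D_1$ can leave $G$ with no inverted triple. For $G=K_n$,
Lemmas~\ref{lm:swap} and~\ref{lm:orders} then give the theorem.

There is nothing to do if $G$ has no edges. Otherwise, let $e$ be an edge of
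$G$. By induction, we may assume that $G-e$ has no inverted triple.

\begin{claim}\label{cl:face}
If $G$ has an inverted triple, then it has one that bounds a triangular face
of $D_1[G]$.
\end{claim}

Every inverted triple in $G$ has the form $\{e,f,g\}$. Call one of its
segments \emph{clear} if no edge of $G$ crosses it in $D_1$. If the
$f$-segment is not clear, let $h$ be the edge of $G$ that crosses it nearest
to $e$. By \ref{S}, $h$ is swapped on $f$ with $e$ or with $g$. The latter
would make $\{f,g,h\}$ an inverted triple in $G-e$. Therefore
\begin{equation}\tag{$**$}\label{eq:nearest}
\text{$\{e,f,h\}$ is an inverted triple, and its $f$-segment is clear.}
\end{equation}

So there are inverted triples in $G$ with a clear segment on an edge other
than $e$. Choose one, $\{e,f,g\}$, whose $e$-segment is minimal under
inclusion, labelled so that its $f$-segment is clear. By
Lemma~\ref{lm:empty}, it bounds a triangle $T$ containing no vertex.

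By \ref{T2}, any other edge of $G$ that meets $T$ crosses both the $e$-segment
and the $g$-segment. If there are such edges, let $h$ be the one crossing the
$g$-segment nearest to $e$. By \eqref{eq:nearest}, with $f$ and $g$
interchanged, $\{e,g,h\}$ is an inverted triple with a clear $g$-segment. Its
$e$-segment is a proper part of that of $T$, contrary to our choice. So $T$ is
a triangular face of $D_1[G]$, and the claim is proved.

\medskip
Make the move at $T$ in $D_1[G]$, using Lemma~\ref{lm:lift} to realize it by
moves on $D_1$. The triple $\{e,f,g\}$ is no longer inverted, and no other
order of crossings within $G$ has changed. Thus $G$ has one inverted triple
fewer, and $G-e$ still has none. Repeating this step removes all the inverted
triples from $G$ and completes the induction.
\end{proof}

\end{document}
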